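\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ab}{\textsc{ab}}
\newcommand{\wb}{\textsc{wb}}
\newcommand{\mb}{\textsc{mb}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Heisenberg models without Schur--Weyl duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the formula of Bj\"ornberg,
Rosengren and Ryan for the free energy of the two-block interchange and
singlet projection models, and correct an additive constant in it.
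We maximise the Gibbs functional plus a small multiple of the total purity
of the spins, and then measure one spin in the maximising state. This shows
that product states are nearly optimal, with no use of representation
theory, de Finetti theorems or mutual information. The argument also covers
multi-block models with many-body interactions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

Heisenberg's theory of ferromagnetism \cite{heisenberg} rests on the operator
which exchanges the states of two spins. For spins described by $\CC^r$,
$r\geq2$, this is the operator $T(v\otimes w)=w\otimes v$, and Hamiltonians
built from it are known as \emph{interchange models}. In the work of Aizenman
and Nachtergaele on antiferromagnets \cite{an}, its place is taken by
\be\label{eq:Q}
Q=|\omega\rangle\langle\omega|,\qquad
\omega=\textstyle\sum_{\alpha=1}^r e_\alpha\otimes e_\alpha,
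\ee
where $(e_\alpha)$ is the standard basis. Up to a change of basis at one
site, $Q$ is $r$ times the projection onto the singlet state.

On the complete graph, the spin-$\tfrac12$ ferromagnet was solved by T\'oth
\cite{toth} and Penrose \cite{penrose}. Bj\"ornberg \cite{Bjo16} treated the
interchange model for general $r$, and Ryan \cite{Ryan} treated combinations
of $T$ and $Q$. Bj\"ornberg, Rosengren and Ryan \cite{BRR} then found the
free energy when the vertices are divided into two blocks. Their proof
diagonalises the Hamiltonians by Schur--Weyl duality, for the symmetric group
and for the walled Brauer algebra. It identifies the eigenvalues which occur
through Horn's conjecture, a theorem of Knutson and Tao \cite{KT}.

Such formulas can also be reached by showing that product states nearly
attain the maximum in the Gibbs variational principle. Two general methods
for this are known. The first, due to Fannes, Spohn and Verbeure \cite{FSV}
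and extended by Raggio and Werner \cite{RW89,RW91}, passes to infinite volume
and applies St{\o}rmer's quantum de Finetti theorem \cite{stormer}; see also
Olander \cite{olander} for recent work on multipartite systems. The second
conditions on a random set of spins in order to decorrelate the others.
It was developed for classical variables in \cite{BRS,RT} and applied to
classical free energies in \cite{JKR}. Brand\~ao and Harrow \cite{BH} adapted
it to quantum ground states, and Bergamaschi \cite{bergamaschi} to quantum
free energies. The quantum version uses informationally complete
measurements, the chain rule for mutual information and Pinsker's inequality.

In this work we replace all of these tools by a single comparison between
a well-chosen state and the two states obtained from it by a yes-or-no
measurement of one spin (Lemma \ref{lem:measure}). In Section \ref{sec:FE}
we use this to prove the two free energy theorems of \cite{BRR}, and in
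Section \ref{sec:MB} we treat the multi-block models of that paper. Nothing
is quoted in the proofs: the textbook facts about entropy which we need are
derived from $\log t\leq t-1$ in Appendix \ref{sec:entropy}. We do not discuss
the correlation functions or the phase diagrams studied in \cite{BRR}.

\subsection{Free energy}

Let $\VV=(\CC^r)^{\otimes n}$, and write $T_{i,j}$ and $Q_{i,j}$ for $T$ and
$Q$ acting at the sites $i$ and $j$. Divide the sites into the blocks
$A=\{1,\dots,m\}$ and $B=\{m+1,\dots,n\}$. For $a,b,c\in\RR$, the
\emph{{\ab}-model} has Hamiltonian
\be\label{eq:H-AB}
H_n^\ab=-\frac1n\Big(a\sum_{\substack{i,j\in A\\ i<j}}T_{i,j}
+b\sum_{\substack{i,j\in B\\ i<j}}T_{i,j}
+c\sum_{i\in A,\;j\in B}T_{i,j}\Big).
\ee
The Hamiltonian $H_n^\wb$ of the \emph{{\wb}-model} is obtained by putting
$Q_{i,j}$ in place of $T_{i,j}$ in the last sum. For $\beta>0$, let
$Z_n^\ab(\beta)=\tr[e^{-\beta H_n^\ab}]$ and
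$Z_n^\wb(\beta)=\tr[e^{-\beta H_n^\wb}]$. Define
\be\label{eq:F}
F(\vec x;\vec y)=\sum_{k=1}^r\Big(-x_k\log x_k-y_k\log y_k
+\tfrac\beta2\big(ax_k^2+by_k^2+2cx_ky_k\big)\Big)
\ee
on the set $\Omega_\rho$ of pairs $\vec x,\vec y\in[0,1]^r$ with
$\sum_k x_k=\rho$ and $\sum_k y_k=1-\rho$, and let
$\eta(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$.

\begin{theorem}\label{thm:AB}
For all $a,b,c\in\RR$ and $\beta>0$, as $n\to\infty$ with
$m/n\to\rho\in(0,1)$,
\be\label{eq:FE}
\tfrac1n\log Z_n^\ab(\beta)\to\max_{\Omega_\rho}F-\eta(\rho).
\ee
\end{theorem}

\begin{theorem}\label{thm:WB}
Under the same assumptions, $\tfrac1n\log Z_n^\wb(\beta)$ converges to the
same limit.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{BRR}, with one correction: the
term $-\eta(\rho)$ is missing there. (We refer throughout to the arXiv
version.) The term is needed, since for $a=b=c=0$ we have $Z_n^\ab=r^n$ while
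$\max F=\log r+\eta(\rho)$. The omission comes from the formula in
\cite[Section 2.1]{BRR} for the dimension of a Specht module of $S_m$,
where $n!$ appears in place of $m!$. It has no effect on the maximisers of
$F$, and hence none on the phase transition.

\subsection{Product states}

A \emph{state} is a positive semidefinite matrix of trace one. For a state
$\sigma$ on $\VV$ we write $\langle O\rangle_\sigma=\tr[\sigma O]$, and
$\sigma_j$ for the marginal (partial trace) at site $j$. We put
$\hat\sigma=\sigma_1\otimes\dots\otimes\sigma_n$, and call $\sigma$ a
\emph{product state} if $\sigma=\hat\sigma$. The entropy of a positive
semidefinite matrix $X$ is $S(X)=-\tr[X\log X]$, and the
\emph{Gibbs functional} of a Hamiltonian $H$ is
\be\label{eq:Psi}
\Psi(\sigma)=S(\sigma)-\beta\langle H\rangle_\sigma .
\ee
Both theorems follow from the case $D=n$ of the next result.

\begin{proposition}\label{prop:product}
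Consider a graph on $\{1,\dots,n\}$ with edge set $E$ and all degrees at
most $D$, where $D\geq1$. Let
\[
H=-\frac1D\sum_{\{i,j\}\in E}J_{i,j}\,h_{i,j},
\]
where $J_{i,j}\in[-L,L]$ and each $h_{i,j}$ is either $T_{i,j}$ or $Q_{i,j}$.
Then, for a constant $C$ depending only on $r$, $\beta$ and $L$,
\be\label{eq:product}
0\leq\log\tr[e^{-\beta H}]-\max_{\sigma\ \mathrm{product}}\Psi(\sigma)
\leq CnD^{-1/3}.
\ee
\end{proposition}

This estimate is a special case of the product-state theorem of Bergamaschi
\cite{bergamaschi}; our contribution is the proof. The idea that conditioning
on a well-correlated spin moves a bounded quadratic potential goes back to
Barak, Raghavendra and Steurer \cite{BRS}. Rather than conditioning the
Gibbs state repeatedly, we add the potential to $\Psi$ and take a maximiser.
Extremal choices of this kind are a familiar substitute for iteration, for
example in \cite{GGMT}, and a rounding argument based on a maximiser was
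recently used for de Finetti theorems in \cite{JWX}.

It is asked in \cite{BRR} whether $T$ and $Q$ give the same free energy on
every bipartite graph. By Proposition \ref{prop:product} and the argument of
Section \ref{sec:WB}, the two free energies per site differ by
$O(D^{-1/3})$, so they agree in the limit of large degree. They need not
agree for bounded degree. Indeed, $\tr[T^k]\leq\tr[Q^k]$ for all $k\geq 0$,
with strict inequality for $k\geq3$, so $\tr[e^{\beta T}]<\tr[e^{\beta Q}]$
and a disjoint union of edges is a counterexample.

\section{Free energy}\label{sec:FE}

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the
Hilbert--Schmidt norm. If $W$ is an $r\times r$ matrix and $j$ is a site,
then $W_j$ denotes $W$ acting at $j$. All projections are orthogonal.
The following standard facts are proved in Appendix \ref{sec:entropy}.

\begin{lemma}\label{lem:entropy}
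Let $H$ be Hermitian and let $\sigma$ be a state on $\VV$.
\begin{enumerate}
\item[(a)] The maximum of $\Psi$ over all states is $\log\tr[e^{-\beta H}]$.
\item[(b)] $S(\sigma)\leq S(\hat\sigma)=\sum_jS(\sigma_j)$, and $S$ is
concave on states.
\item[(c)] Let $\Pi^0,\Pi^1$ be projections with $\Pi^0+\Pi^1=1$ and
$q_s:=\langle\Pi^s\rangle_\sigma>0$, and let
$\sigma^s=\Pi^s\sigma\Pi^s/q_s$. Then
$S(\sigma)\leq\log2+\sum_s q_sS(\sigma^s)$.
\end{enumerate}
\end{lemma}

\subsection{Measuring one spin: proof of Proposition \ref{prop:product}}
\label{sec:measure}

The total purity of the spins in a state $\sigma$ is
\[
N(\sigma)=\sum_{j=1}^n\|\sigma_j\|_2^2\in[0,n].
\]
Fix $\eps\in(0,1]$. By compactness, we may choose
\be\label{eq:choice}
\text{a state $\sigma$ on $\VV$ which maximises }\ \Psi+\eps N .
\ee
Measuring one spin lowers $\Psi$, on average, by a bounded amount.
But it raises $N$ substantially if that spin is correlated with many others.
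In the state \eqref{eq:choice}, no spin can therefore be correlated with many
others. The next lemma makes this precise, with
$\Cov(O,O')=\langle OO'\rangle_\sigma-\langle O\rangle_\sigma
\langle O'\rangle_\sigma$. Until Section \ref{sec:MB} we only need it for
$|I|=1$.

\begin{lemma}\label{lem:measure}
Let $I$ be a set of sites, and let $H=H'+H''$, where $H'$ and $H''$ are
Hermitian and $H''$ acts only outside $I$. Let $\sigma$ be as in
\eqref{eq:choice}. Then, for every projection $\Pi$ acting only in $I$ and
every $r\times r$ matrix $W$ with $\|W\|_2\leq1$,
\be\label{eq:cov}
\eps\sum_{j\notin I}|\Cov(\Pi,W_j)|^2\leq\log2+2\beta\|H'\|+|I|.
\ee
\end{lemma}

\begin{proof}
If $\langle\Pi\rangle_\sigma$ is $0$ or $1$, then $\sigma\Pi$ is $0$ or
$\sigma$, and the covariances vanish. Otherwise, define $q_s$ and $\sigma^s$
as in Lemma \ref{lem:entropy}(c), with $\Pi^1=\Pi$ and $\Pi^0=1-\Pi$.
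An operator $O$ acting only outside $I$ commutes with $\Pi$, so
\be\label{eq:outside}
q_s\langle O\rangle_{\sigma^s}=\langle\Pi^sO\rangle_\sigma,
\qquad
\sum_sq_s\langle O\rangle_{\sigma^s}=\langle O\rangle_\sigma .
\ee
Taking $O=H''$ and using Lemma \ref{lem:entropy}(c), we get
\be\label{eq:loss}
\sum_sq_s\Psi(\sigma^s)\geq\Psi(\sigma)-\log2-2\beta\|H'\|.
\ee
For $j\notin I$, \eqref{eq:outside} gives $\sum_sq_s\sigma^s_j=\sigma_j$ and
$\Cov(\Pi,W_j)=q_1\tr[(\sigma^1_j-\sigma_j)W]$. Hence, by Cauchy--Schwarz,
\[
\sum_sq_s\|\sigma_j^s\|_2^2-\|\sigma_j\|_2^2
=\sum_sq_s\|\sigma^s_j-\sigma_j\|_2^2\geq|\Cov(\Pi,W_j)|^2 .
\]
For $j\in I$ the left-hand side is at least $-1$. Summing over $j$,
\be\label{eq:gain}
\sum_sq_sN(\sigma^s)\geq N(\sigma)-|I|+\sum_{j\notin I}|\Cov(\Pi,W_j)|^2 .
\ee
Now add $\eps$ times \eqref{eq:gain} to \eqref{eq:loss}. The resulting
left-hand side is at most $\Psi(\sigma)+\eps N(\sigma)$ by
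\eqref{eq:choice}, and \eqref{eq:cov} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
The lower bound is immediate from Lemma \ref{lem:entropy}(a). For the upper
bound, take $\sigma$ as in \eqref{eq:choice}. We let $C$ denote various
constants depending only on $r$, $\beta$ and $L$.

Rank-one projections span the $r\times r$ matrices, so we may fix a basis
$\cP$ consisting of such projections. Then $T$ and $Q$ are linear
combinations of the operators $\Pi\otimes W$ with $\Pi,W\in\cP$. The
expectations of $\Pi_iW_j$ in $\sigma$ and in $\hat\sigma$ differ by
$\Cov(\Pi_i,W_j)$. The terms of $H$ which involve a given site $i$ have total
norm at most $rL$, so Lemma \ref{lem:measure} with $I=\{i\}$ gives
$\sum_{j\neq i}|\Cov(\Pi_i,W_j)|^2\leq C/\eps$. By Cauchy--Schwarz in $j$,
\be\label{eq:energy}
\big|\langle H\rangle_\sigma-\langle H\rangle_{\hat\sigma}\big|
\leq\frac CD\sum_{\Pi,W\in\cP}\ \sum_{i=1}^n\ \sum_{j:\{i,j\}\in E}
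|\Cov(\Pi_i,W_j)|\leq\frac{Cn}{\sqrt{\eps D}} .
\ee
Since $N\geq 0$, we have $\max\Psi\leq\Psi(\sigma)+\eps N(\sigma)$.
Parts (a) and (b) of Lemma \ref{lem:entropy} now give
\be\label{eq:chain}
\log\tr[e^{-\beta H}]\leq\Psi(\sigma)+\eps n
\leq\Psi(\hat\sigma)+\frac{Cn}{\sqrt{\eps D}}+\eps n ,
\ee
and we take $\eps=D^{-1/3}$.
\end{proof}

\subsection{Interchange model: proof of Theorem \ref{thm:AB}}
\label{sec:AB}

By Proposition \ref{prop:product} with $D=n$, it remains to maximise $\Psi$
over product states $\sigma$. Put $\rho_n=m/n$ and
\[
X=\frac1n\sum_{j\in A}\sigma_j,\qquad Y=\frac1n\sum_{j\in B}\sigma_j .
\]
These matrices are positive semidefinite, with traces $\rho_n$ and
$1-\rho_n$. Since $\langle T_{i,j}\rangle_\sigma=\tr[\sigma_i\sigma_j]$,
we have, uniformly in $\sigma$,
\[
-\tfrac1n\langle H_n^\ab\rangle_\sigma
=\tfrac12\tr[aX^2+bY^2+2cXY]+O(\tfrac1n),
\]
where the error accounts for the terms $i=j$. By concavity,
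\[
\tfrac1nS(\sigma)\leq
\rho_nS\big(\tfrac X{\rho_n}\big)+(1-\rho_n)S\big(\tfrac Y{1-\rho_n}\big)
=S(X)+S(Y)-\eta(\rho_n).
\]
Equality holds when $\sigma_j$ is constant on each block, and such states
produce all positive semidefinite $X,Y$ with the given traces. Maximising
over these pairs, we obtain
\be\label{eq:maxXY}
\tfrac1n\log Z_n^\ab(\beta)=\max_{X,Y}\phi(X,Y)-\eta(\rho_n)+O(n^{-1/3}),
\ee
where $\phi(X,Y)=S(X)+S(Y)+\tfrac\beta2\tr[aX^2+bY^2+2cXY]$.

We claim that the maximum is attained at diagonal matrices. If $c=0$ this is
clear, as $\phi$ then depends only on the two spectra. For $c\neq0$ we use a
standard variation (cf.\ \cite{brockett}). Let $(X,Y)$ be a maximiser and put
$K=XY-YX$. Then $K^*=-K$, so $e^{tK}$ is unitary for real $t$, and
\[
0=\frac{d}{dt}\Big|_{t=0}\phi(X,e^{tK}Ye^{-tK})
=\beta c\,\tr[X(KY-YK)]=\beta c\,\|K\|_2^2 .
\]
Thus $X$ and $Y$ commute. Diagonalising both by the same unitary does not
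change $\phi$, which proves the claim.

On diagonal matrices $\phi$ equals $F$, so the maximum in \eqref{eq:maxXY} is
$\max_{\Omega_{\rho_n}}F$. This tends to $\max_{\Omega_\rho}F$, because
$\Omega_{\rho_n}$ is obtained from $\Omega_\rho$ by rescaling $\vec x$ and
$\vec y$ by factors tending to $1$, and $F$ is uniformly continuous on
$[0,1]^{2r}$. \qed

\subsection{Singlet projection: proof of Theorem \ref{thm:WB}}
\label{sec:WB}

In a product state, \eqref{eq:Q} gives
$\langle Q_{i,j}\rangle_\sigma=\tr[\sigma_i\sigma_j^\intercal]$, where
$^\intercal$ denotes transpose. Replace $\sigma_j$ by $\sigma_j^\intercal$
for every $j\in B$. This is a bijection on product states. It preserves the
entropy, and it preserves $\tr[\sigma_i\sigma_j]$ when $i$ and $j$ lie in the
same block. It therefore carries the Gibbs functional of $H_n^\wb$ to that of
$H_n^\ab$, so the two have the same maximum over product states. Proposition
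\ref{prop:product} gives
$\log Z_n^\wb(\beta)=\log Z_n^\ab(\beta)+O(n^{2/3})$. \qed

\section{Multi-block models}\label{sec:MB}

We finish with the many-body models of \cite[Section 5]{BRR}. Let
$\gamma=(\gamma_1,\dots,\gamma_\ell)$ be a partition with all parts at least
$2$, and let $|\gamma|=\sum_j\gamma_j$. For a permutation $\pi$, let $T_\pi$
be the operator which permutes the tensor factors according to $\pi$. For a
set $A$ of at least $|\gamma|$ sites, let $T_A^\gamma$ be the average of
$T_\pi$ over the permutations of $A$ whose non-trivial cycles have lengths
$\gamma_1,\dots,\gamma_\ell$. Given a finite set $\Gamma$ of such partitions,
a division of $[n]=\{1,\dots,n\}$ into blocks $A_1,\dots,A_p$, and real
constants $a_k^\gamma$ and $c^\gamma$, define
\[
H_n^\mb=-n\sum_{\gamma\in\Gamma}
\Big(\sum_{k=1}^pa_k^\gamma\,T_{A_k}^\gamma+c^\gamma\,T_{[n]}^\gamma\Big).
\]
For a state $\tau$ on $\CC^r$, write
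$p_\gamma(\tau)=\prod_{j=1}^\ell\tr[\tau^{\gamma_j}]$.

\begin{theorem}\label{thm:MB}
If $|A_k|/n\to\rho_k>0$ for each $k$, then
$\frac1n\log\tr[e^{-\beta H_n^\mb}]$ converges to the maximum, over states
$\tau_1,\dots,\tau_p$ on $\CC^r$, of
\be\label{eq:MB}
\sum_{k=1}^p\rho_kS(\tau_k)+\beta\sum_{\gamma\in\Gamma}
\Big(\sum_{k=1}^pa_k^\gamma\,p_\gamma(\tau_k)
+c^\gamma\,p_\gamma(\rho_1\tau_1+\dots+\rho_p\tau_p)\Big).
\ee
\end{theorem}

This is \cite[Theorem 5.1]{BRR} with the normalisation corrected. In the
variables $X_k=\rho_k\tau_k$ used there, one must add
$\sum_k\rho_k\log\rho_k$ and replace $a_k^\gamma$ by
$a_k^\gamma\rho_k^{-|\gamma|}$.

\begin{proof}
Constants may now depend on all the parameters except $n$. Let $A$ be one of
$A_1,\dots,A_p,[n]$, let $\gamma\in\Gamma$ and $d=|\gamma|$, and fix
$\pi\in S_d$ of cycle type $\gamma$. Then $T_A^\gamma$ is the average, over
tuples $(i_1,\dots,i_d)$ of distinct sites of $A$, of $T_\pi$ acting at these
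sites. A set $I$ of bounded size meets a fraction $O(1/n)$ of the tuples, so
Lemma \ref{lem:measure} applies to it with $\|H'\|\leq C$.

Take $\sigma$ as in \eqref{eq:choice}, and expand $T_\pi$ in the operators
$W^{(1)}\otimes\dots\otimes W^{(d)}$ with $W^{(l)}\in\cP$. By telescoping, the
expectations of $W^{(1)}_{i_1}\cdots W^{(d)}_{i_d}$ in $\sigma$ and in
$\hat\sigma$ differ by at most
\[
\sum_{l=2}^d\big|\Cov\big(W^{(1)}_{i_1}\cdots W^{(l-1)}_{i_{l-1}},\,
W^{(l)}_{i_l}\big)\big| .
\]
The first argument of each covariance is a projection acting in
$I=\{i_1,\dots,i_{l-1}\}$. By Lemma \ref{lem:measure} and Cauchy--Schwarz,
the average of the $l$th term over $i_l\in A\setminus I$ is at most
$C/\sqrt{\eps n}$. So the bounds \eqref{eq:energy} and \eqref{eq:chain}, and
hence \eqref{eq:product}, hold for $H_n^\mb$ with $D=n$.

Now let $\sigma$ be any product state. The expression
$\tr[T_\pi(\sigma_{i_1}\otimes\dots\otimes\sigma_{i_d})]$ is multilinear and
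has modulus at most $1$. When all the factors equal $\tau$, it equals
$p_\gamma(\tau)$, as one sees in an eigenbasis of $\tau$. Tuples with a
repeated index form a fraction $O(1/n)$ of $A^d$, so
\[
\langle T_A^\gamma\rangle_\sigma
=p_\gamma\Big(\frac1{|A|}\sum_{j\in A}\sigma_j\Big)+O(\tfrac1n).
\]
Put $\tau_k=|A_k|^{-1}\sum_{j\in A_k}\sigma_j$. By concavity,
$S(\sigma)\leq\sum_k|A_k|S(\tau_k)$, with equality when $\sigma_j$ is constant
on each block. Thus the maximum of $\Psi/n$ over product states is within
$O(1/n)$ of the maximum of \eqref{eq:MB} with $|A_k|/n$ in place of $\rho_k$.
The theorem follows by uniform continuity.
\end{proof}

\appendix

\section{The entropy inequalities}\label{sec:entropy}

Lemma \ref{lem:entropy} is textbook material, see e.g.\
\cite[Chapter 11]{NC} for (b) and (c). We include the usual proof by Klein's
inequality. By continuity, we may assume that the given states are invertible.
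Let $\sigma$ and $\tau$ be invertible states, with orthonormal eigenbases
$(u)$ and $(v)$ and eigenvalues $s_u$ and $t_v$. Since $\log t\leq t-1$,
\[
S(\sigma)+\tr[\sigma\log\tau]
=\sum_{u,v}|\langle u,v\rangle|^2s_u\log\frac{t_v}{s_u}
\leq\sum_{u,v}|\langle u,v\rangle|^2(t_v-s_u)=0 .
\]
That is,
\be\label{eq:klein}
S(\sigma)\leq-\tr[\sigma\log\tau],
\ee
with equality if $\sigma=\tau$.

For (a), take $\tau=e^{-\beta H}/\tr[e^{-\beta H}]$. For the first part of
(b), take $\tau=\hat\sigma$ and note that
$-\tr[\sigma\log\hat\sigma]=\sum_jS(\sigma_j)=S(\hat\sigma)$. For concavity,
let $\tau$ be a convex combination of states, apply \eqref{eq:klein} to each
of them, and average. For (c), take $\tau=\frac12(\sigma^0+\sigma^1)$. This
state is invertible and block diagonal with respect to $\Pi^0$ and $\Pi^1$,
and the right-hand side of \eqref{eq:klein} equals
$\log2+\sum_sq_sS(\sigma^s)$. \qed

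\end{document}
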